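\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{On the largest degree products of cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA,\cB\subset\binom{[n]}{k}$ be cross-intersecting families, and attach to each element of $[n]$ the product of its degrees in $\cA$ and in $\cB$. Huang and Zhao asked whether, for large $n$, one of these products must be at most $\binom{n-2}{k-2}^2$. We show that the answer is yes for every $n\ge 2k+1$, and that at most $2k$ of the products can be larger. The result extends to families of different uniformities, giving a degree version of the theorems of Pyber and of Matsumoto and Tokushige. For $k\ge100$ and $n\ge 12k$ we show that the maximum number of larger products is exactly $k+1$. We also obtain degree versions of the sum and product theorems for any number of families, and we extend an Ore-degree theorem of Balogh, Palmer and Raeisi from $n\ge 4k^2$ to all $n\ge 2k+1$.
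\end{abstract}

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}{k}$ be the collection of its $k$-element subsets. Two families $\cA$ and $\cB$ are \emph{cross-intersecting} if every member of $\cA$ meets every member of $\cB$. When this holds with $\cA=\cB$, the family is \emph{intersecting}. A \emph{star} consists of all sets of a given size through a fixed element. Extending the Erd\H{o}s--Ko--Rado theorem \cite{EKR} and a theorem of Pyber \cite{Pyber}, Matsumoto and Tokushige \cite{MT} proved that for $n\ge2\max\{a,b\}$, cross-intersecting families $\cA\subset\binom{[n]}{a}$ and $\cB\subset\binom{[n]}{b}$ satisfy $|\cA||\cB|\le\binom{n-1}{a-1}\binom{n-1}{b-1}$. Two stars with the same center attain this bound.

The \emph{degree} $d_x(\cF)$ of an element $x$ counts the members of $\cF$ containing $x$, and $\delta(\cF)$ is the minimum degree. Using the eigenvalues of the Kneser graph, Huang and Zhao found a minimum degree form of Pyber's theorem.

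\begin{thm}[Huang, Zhao \cite{HZ}]\label{thm:HZ}
If $n\ge2k+1$ and $\cA,\cB\subset\binom{[n]}{k}$ are cross-intersecting, then $\delta(\cA)\delta(\cB)\le\binom{n-2}{k-2}^2$.
\end{thm}

The two minima may occur at different elements. Call $d_x(\cA)d_x(\cB)$ the \emph{degree product} of $x$, and let $\pi_\ell(\cA,\cB)$ be the $\ell$-th largest of the $n$ degree products. The second of the three problems at the end of \cite{HZ} asks whether a single element can serve both families.

\begin{que}[Huang, Zhao \cite{HZ}]\label{que:HZ}
For $n$ sufficiently large, do all cross-intersecting $\cA,\cB\subset\binom{[n]}{k}$ satisfy $\pi_n(\cA,\cB)\le\binom{n-2}{k-2}^2$?
\end{que}

For $n$ very large compared with $k$, a positive answer can be extracted by averaging from the stability version of Pyber's theorem in \cite{FK}. We are not aware of earlier work on the true range of $n$, or on the case of different uniformities. Much more is known for one intersecting family. Proving a conjecture of Frankl and Wang \cite{FW}, Huang and Rao \cite{HR} showed that for $n\ge2k+1$ at most $2k$ of its degrees exceed $\binom{n-2}{k-2}$.

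Our main theorem answers Question~\ref{que:HZ} for all $n\ge 2k+1$. It contains both Theorem~\ref{thm:HZ} and the theorem of Huang and Rao.

\begin{thm}\label{thm:main}
Let $2\le a,b\le k$ and $n\ge 2k+1$. If $\cA\subset\binom{[n]}{a}$ and $\cB\subset\binom{[n]}{b}$ are cross-intersecting, then
\[
\pi_{2k+1}(\cA,\cB)\le\binom{n-2}{a-2}\binom{n-2}{b-2}.
\]
\end{thm}

Two stars with the same center give equality. For $a=b=k$ the range is optimal, since even Theorem~\ref{thm:HZ} fails for $n=2k$ when $k=3$ or $k$ is large \cite{HZ}. For equal uniformities we prove a stronger inequality.

\begin{thm}\label{thm:odds}
Let $k\ge2$ and $n\ge2k+1$, and let $\cA,\cB\subset\binom{[n]}{k}$ be cross-intersecting. Then all but at most $2k$ elements $x$ satisfy
\[
d_x(\cA)\,d_x(\cB)\le\Big(\frac{k-1}{n-k}\Big)^2\left(\binom{n-1}{k-1}-d_x(\cA)\right)\left(\binom{n-1}{k-1}-d_x(\cB)\right).
\]
\end{thm}

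How far can the index $2k+1$ be lowered? A variant of the Hilton--Milner family shows that it cannot reach $k+1$, however large $n$ is.

\begin{exam}\label{exam:HM}
Let $C=\{2,\dots,k+1\}$, and let
\begin{enumerate}[label=(\alph*),noitemsep,topsep=2pt]
\item $\cA$ consist of $C$ and all $k$-sets containing $1$;
\item $\cB$ consist of all $k$-sets that contain $1$ and meet $C$.
\end{enumerate}
These families are cross-intersecting, and every $x\in[k+1]$ has $d_x(\cA)>\binom{n-2}{k-2}$ and $d_x(\cB)\ge\binom{n-2}{k-2}$.
\end{exam}

In a linear range this example is the worst case. For $\cA=\cB$ this was shown in \cite{HR}, for large $k$ and $n>12k$.

\begin{thm}\label{thm:k+2}
Let $k\ge100$ and $n\ge12k$. If $\cA,\cB\subset\binom{[n]}{k}$ are cross-intersecting, then
\[
\pi_{k+2}(\cA,\cB)\le\binom{n-2}{k-2}^2 .
\]
\end{thm}

We turn to more than two families. Hilton \cite{Hilton} proved that for $n\ge2k$, the sizes of $t$ pairwise cross-intersecting subfamilies of $\binom{[n]}{k}$ add up to at most $\max\{\binom nk,t\binom{n-1}{k-1}\}$. Both this bound and the product bound have degree versions, in which the number of exceptional elements does not depend on $t$.

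\begin{thm}\label{thm:many}
Let $t\ge2$, $2\le k_1,\dots,k_t\le k$ and $n\ge2k+1$, and let the families $\cF_i\subset\binom{[n]}{k_i}$, $i\in[t]$, be pairwise cross-intersecting.
\begin{enumerate}[label=(\alph*)]
\item If $k_1=\dots=k_t=k$, then all but at most $2k$ elements $x$ satisfy
\[
\sum_{i=1}^t d_x(\cF_i)\le\max\left\{\binom{n-1}{k-1},\,t\binom{n-2}{k-2}\right\}.
\]
\item If $k\ge3$, then all but at most $2k$ elements $x$ satisfy
\[
\prod_{i=1}^t d_x(\cF_i)\le\prod_{i=1}^t\binom{n-2}{k_i-2}.
\]
\end{enumerate}
\end{thm}

The \emph{Ore-degree} $\sigma(\cF)$ of $\cF\subsetneq\binom{[n]}{k}$ is the minimum of $\sum_{x\in E}d_x(\cF)$ over all $k$-sets $E\notin\cF$. Balogh, Palmer and Raeisi \cite{BPR} proved the next inequality for $n\ge4k^2$, and its special case $\cA=\cB$ for $k\ge3$ and $n\ge2k+2$. We obtain the full range.

\begin{thm}\label{thm:ore}
Let $k\ge2$ and $n\ge2k+1$. If $\cA,\cB\subset\binom{[n]}{k}$ are non-empty and cross-intersecting, then $\sigma(\cA)\sigma(\cB)\le k^2\binom{n-2}{k-2}^2$.
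\end{thm}

The plan of the proof of Theorem~\ref{thm:main} is taken from Huang and Rao \cite{HR}. One shifts only into the $2k+1$ elements under consideration, passes to the traces on these elements, and applies a spectral result to the $k$-sets in their upward closure. The Kruskal--Katona theorem then controls the smaller traces. For two families, one of the two degrees may be far above that of a star, and a bound on the product in the top layer is too weak to be passed down when $a\ne b$. The new ingredients are a stronger spectral inequality (Lemma~\ref{lem:one}) and a transfer lemma that matches it exactly (Lemma~\ref{lem:lift}).

Section~\ref{sec:shift} collects the facts about shifting and shadows that we need. Theorems~\ref{thm:main} and~\ref{thm:odds} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:k+2} in Section~\ref{sec:k+2}, and Theorems~\ref{thm:many} and~\ref{thm:ore} in Section~\ref{sec:many}. Section~\ref{sec:remarks} poses two questions.

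\section{The shifting method}\label{sec:shift}

\begin{defn}
For distinct $i,j\in[n]$, the \emph{$ij$-shift} of a family $\cF$ replaces each $F\in\cF$ such that $i\in F$, $j\notin F$ and $(F\setminus\{i\})\cup\{j\}\notin\cF$ by the set $(F\setminus\{i\})\cup\{j\}$. Following \cite{HR}, we call $\cF$ \emph{$\ell$-shifted} if no $ij$-shift with $j\le\ell<i$ changes it.
\end{defn}

Thus an $\ell$-shifted family is closed under exchanging an element outside $[\ell]$ for an unused element of $[\ell]$. It is standard that two cross-intersecting families remain so when the same shift is applied to both; see \cite{Frankl}. The next two statements adapt the reduction of \cite[Section 2]{HR} to several families.

\begin{prop}\label{prop:shift}
Let $\cF_1,\dots,\cF_t$ be pairwise cross-intersecting uniform families on $[n]$, and let $\ell\le n$. There are pairwise cross-intersecting $\ell$-shifted families $\cF_1',\dots,\cF_t'$ of the same uniformities such that $d_x(\cF_i')\ge d_x(\cF_i)$ for all $i\in[t]$ and $x\in[\ell]$.
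\end{prop}

\begin{proof}
As long as some $ij$-shift with $j\le\ell<i$ changes one of the families, apply it to all of them. No degree of an element of $[\ell]$ decreases, and the sum of these degrees over all the families increases. So the process stops.
\end{proof}

The \emph{trace} of a set $F$ is $F\cap[\ell]$. The \emph{upward closure} of a family of subsets of $[\ell]$ consists of all subsets of $[\ell]$ that contain one of its members.

\begin{lem}\label{lem:trace}
Let $\cA\subset\binom{[n]}{a}$ and $\cB\subset\binom{[n]}{b}$ be $\ell$-shifted and cross-intersecting.
\begin{enumerate}[label=(\alph*)]
\item If $A\in\cA$ and $B\in\cB$ have disjoint traces $X$ and $Y$, then $|X|+|Y|+|A\cap B|\ge\ell+1$.
\item If $\ell\ge a+b$, then the upward closures of the two families of traces are cross-intersecting.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, then $[\ell]\setminus(X\cup Y)$ has at least $|A\cap B|$ elements. In $A$, exchange the elements of $A\cap B$ for such elements one at a time. The result is a member of $\cA$ disjoint from $B$, which is impossible. Part (b) follows, because the left side in (a) is at most $a+b$.
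\end{proof}

For $\cV\subset\binom{[N]}{j}$ and $j\le r\le N$, the \emph{upper shadow} $\nabla_r\cV$ is the family of $r$-subsets of $[N]$ containing a member of $\cV$. The \emph{density} of $\cV$ is $|\cV|/\binom Nj$. By double counting, the density of $\nabla_r\cV$ is at least that of $\cV$. In the \emph{lexicographic order}, $A$ precedes $B$ if $\min(A\setminus B)<\min(B\setminus A)$.

\begin{thm}[Kruskal--Katona \cite{Katona,Kruskal}]\label{thm:KK}
Let $\cV\subset\binom{[N]}{j}$, and let $\cL$ consist of the first $|\cV|$ sets of $\binom{[N]}{j}$ in the lexicographic order. Then $|\nabla_r\cV|\ge|\nabla_r\cL|$ for $j\le r\le N$.
\end{thm}

We also use the following standard facts; see \cite{GM}, or \cite[Section 2 and Lemma A.1]{HZhang}.

\begin{thm}\label{thm:eig}
Let $r\le N/2$. The space of real functions on $\binom{[N]}{r}$ is an orthogonal sum $E_0\oplus\dots\oplus E_r$, where $E_0$ consists of the constants, with the following properties.
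\begin{enumerate}[label=(\alph*)]
\item The adjacency matrix of the Kneser graph acts on $E_i$ as the scalar $(-1)^i\binom{N-r-i}{r-i}$.
\item Let $j\le r$, and let $W$ be the inclusion matrix whose rows are the $j$-sets and whose columns are the $r$-sets. Then $W^{T}W$ acts on $E_i$ as $\binom{r-i}{r-j}\binom{N-j-i}{r-j}$ if $i\le j$, and as $0$ if $i>j$.
\end{enumerate}
\end{thm}

The next lemma is Tanner's expansion bound \cite{Tanner} for the inclusion graph.

\begin{lem}\label{lem:tanner}
Let $1\le j\le r\le N/2$. If $\cV\subset\binom{[N]}{j}$ has density $v$ and $\nabla_r\cV$ has density $w$, then
\[
v(1-w)\le\mu\,w(1-v),\qquad\text{where }\ \mu=\frac{j(N-r)}{r(N-j)}.
\]
\end{lem}

\begin{proof}
For an $r$-set $R$, let $\varphi(R)$ be the proportion of its $j$-subsets that lie in $\cV$. By Theorem~\ref{thm:eig}(b), $\mu$ is the ratio of the second largest eigenvalue of $W^TW$ to the largest. So $\varphi$ has mean $v$ and variance at most $\mu v(1-v)$. As $\varphi$ vanishes outside $\nabla_r\cV$, the Cauchy--Schwarz inequality gives $v^2\le w\big(v^2+\mu v(1-v)\big)$, and the claim follows.
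\end{proof}

\section{The $(2k+1)$-th largest degree product}\label{sec:main}

We first find one element whose two degrees satisfy the inequality of Theorem~\ref{thm:odds}. We then show how such an inequality passes from the traces to the families themselves.

\begin{defn}
Let $0<p<1/2$. A pair $(y,z)\in[0,1]^2$ is \emph{$p$-admissible} if
\[
(1-p)^2\,yz\le p^2(1-y)(1-z).
\]
Equivalently, $z\le h(y)$, where
\[
h(y)=\frac{p^2(1-y)}{p^2+(1-2p)y}.
\]
\end{defn}

Admissibility is symmetric in $y$ and $z$. The function $h$ is strictly decreasing and convex on $[0,1]$, with $h(p)=p$ and $h(1)=0$. Since $\sqrt{(1-y)(1-z)}\le1-\sqrt{yz}$, every $p$-admissible pair satisfies
\begin{equation}\label{eq:product}
yz\le p^2 .
\end{equation}

For non-empty families $\cA,\cB\subset\binom{[n]}{k}$ of densities $\alpha,\beta$, put
\[
y_x=\frac{d_x(\cA)}{\binom{n-1}{k-1}},\qquad z_x=\frac{d_x(\cB)}{\binom{n-1}{k-1}},\qquad
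c(\cA,\cB)=\frac{k}{n(n-k)}\sum_{x\in[n]}(y_x-\alpha)(z_x-\beta).
\]
We call $y_x$ and $z_x$ the \emph{normalized degrees} of $x$. Their averages are $\alpha$ and $\beta$. Write $\EE_\cB$ for the expectation over an element $x$ chosen uniformly outside a uniformly random member of $\cB$. A given $x$ is chosen with probability
\[
\frac{|\cB|-d_x(\cB)}{(n-k)|\cB|}=\frac{n\beta-kz_x}{n(n-k)\beta}.
\]
Hence, for any two non-empty $k$-uniform families,
\begin{equation}\label{eq:mean}
\EE_\cB[y_x]=\alpha-\frac{c(\cA,\cB)}{\beta}.
\end{equation}

The eigenvalue estimate in the next proof is that of Huang and Zhao \cite{HZ}, except that we keep the inner product of the two components in $E_1$, where they use the product of the norms.

\begin{lem}\label{lem:spectral}
Let $k\ge2$, $n\ge2k+1$ and $p=\frac{k-1}{n-1}$. Let $\cA,\cB\subset\binom{[n]}{k}$ be non-empty and cross-intersecting, and put $c=\max\{c(\cA,\cB),0\}$. Then the pair $(Y,Z)=(\alpha-c/\beta,\ \beta-c/\alpha)$ is $p$-admissible.
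\end{lem}

\begin{proof}
By \eqref{eq:mean}, $Y,Z\in[0,1]$. Let $f_i$ and $g_i$ be the components in $E_i$ of the indicator functions of $\cA$ and $\cB$. We take inner products with respect to the uniform probability measure on $\binom{[n]}{k}$. Theorem~\ref{thm:eig}(b) with $j=1$ gives
\[
\langle f_1,g_1\rangle=\frac{\binom{n-1}{k-1}^2}{\binom{n-2}{k-1}\binom nk}\sum_{x}(y_x-\alpha)(z_x-\beta)=(n-1)\,c(\cA,\cB).
\]
The Kneser graph has no edge between $\cA$ and $\cB$. So Theorem~\ref{thm:eig}(a), after division by $\binom{n-k}{k}$, gives
\[
0=\alpha\beta-\frac{k}{n-k}\langle f_1,g_1\rangle+\sum_{i\ge2}\theta_i\langle f_i,g_i\rangle,
\qquad\text{where }\ |\theta_i|\le\frac{k(k-1)}{(n-k)(n-k-1)} .
\]
Put $\lambda=\frac{k-1}{n-k}=\frac p{1-p}$ and $R=\sqrt{\alpha(1-\alpha)\beta(1-\beta)}$. Then $|\theta_i|\le\lambda$ because $n\ge2k+1$, and $\sum_{i\ge1}|\langle f_i,g_i\rangle|\le R$ by Cauchy--Schwarz. Therefore
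\[
\alpha\beta\le\frac{k}{n-k}\langle f_1,g_1\rangle+\lambda\big(R-\langle f_1,g_1\rangle\big)
=\lambda R+(1+\lambda)\,c(\cA,\cB).
\]
Thus $0\le\alpha\beta-c\le\lambda(R+c)$. Using Cauchy--Schwarz once more,
\[
\alpha\beta\,YZ=(\alpha\beta-c)^2\le\lambda^2(R+c)^2
\le\lambda^2\big((1-\alpha)\beta+c\big)\big(\alpha(1-\beta)+c\big).
\]
The right side equals $\lambda^2\alpha\beta(1-Y)(1-Z)$, as required.
\end{proof}

\begin{lem}\label{lem:one}
Let $k\ge2$, $n\ge2k+1$ and $p=\frac{k-1}{n-1}$. If $\cA,\cB\subset\binom{[n]}{k}$ are cross-intersecting, then the normalized degrees $(y_x,z_x)$ of some $x\in[n]$ form a $p$-admissible pair.
\end{lem}

\begin{proof}
This is clear if one family is empty, so assume that neither is. Let $c,Y,Z$ be as in Lemma~\ref{lem:spectral}. We claim that some probability distribution on $[n]$ has $\EE[y_x]\le Y$ and $\EE[z_x]\le Z$.

If $c=0$, the uniform distribution works. Otherwise $c^2\le c(\cA,\cA)\,c(\cB,\cB)$ by Cauchy--Schwarz, so $c(\cA,\cA)/\alpha\ge c/\beta$ or $c(\cB,\cB)/\beta\ge c/\alpha$. By symmetry, assume the former. Then \eqref{eq:mean} gives
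\[
\EE_\cA[y_x]=\alpha-\frac{c(\cA,\cA)}{\alpha}\le Y,\qquad \EE_\cA[z_x]=\beta-\frac c\alpha=Z,
\]
which proves the claim.

If $z_x>h(y_x)$ for every $x$, then Jensen's inequality yields $Z\ge\EE[z_x]>h(\EE[y_x])\ge h(Y)$. This contradicts Lemma~\ref{lem:spectral}.
\end{proof}

To state the transfer lemma, define $\Lambda=\Lambda_p$ on $[0,1)$ by
\[
\Lambda(y)=\frac yp\quad(0\le y\le p),\qquad
\Lambda(y)=\frac{p}{h(y)}=1+\frac{(1-p)(y-p)}{p(1-y)}\quad(p\le y<1).
\]
If $(y,z)$ is $p$-admissible and $z\le y$, then $z\le p$. Moreover, either $y=1$ and $z=0$, or
\begin{equation}\label{eq:Lambda}
\Lambda(y)\Lambda(z)\le1 .
\end{equation}
Indeed, for $y\le p$ both factors are at most $1$, and for $p<y<1$ the product is $z/h(y)$.

As in \cite{HR}, let $d_x^{(j)}(\cG)$ be the number of $j$-element members of $\cG$ that contain $x$.

\begin{lem}\label{lem:lift}
Let $m\ge2$, $2m+1\le\ell\le n$, $p=\frac{m-1}{\ell-1}$ and $2\le a<n$. Let $\cG$ be an upward closed family of subsets of $[\ell]$. Suppose that the trace of every member of $\cF\subset\binom{[n]}{a}$ lies in $\cG$ and has at most $m$ elements. Fix $x\in[\ell]$, and put
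\[
y=d_x^{(m)}(\cG)\Big/\binom{\ell-1}{m-1},\qquad S=\binom{n-2}{a-2},\qquad T=\binom{n-2}{a-1}.
\]
\begin{enumerate}[label=(\alph*)]
\item If $y\le p$, then $d_x^{(j)}(\cG)\le\frac yp\binom{\ell-2}{j-2}$ for $1\le j\le m$, and $d_x(\cF)\le\frac ypS$.
\item If $p<y<1$ and $K=\Lambda(y)-1$, then $d_x(\cF)\le S+\dfrac{KST}{T+KS}$.
\end{enumerate}
In particular, $d_x(\cF)\le\Lambda(y)S$ whenever $y<1$.
\end{lem}

\begin{proof}
Assume $y<1$. Put $M=\ell-1$ and $r=m-1$, so that $p=r/M$. We regard $\{G\setminus\{x\}:x\in G\in\cG\}$ as an upward closed family on $[M]$. It has $u_j=d_x^{(j+1)}(\cG)$ members of size $j$, and
\begin{equation}\label{eq:sum}
d_x(\cF)\le\sum_{j=0}^{r}u_j\binom{n-\ell}{a-1-j}.
\end{equation}
Let $S_j=\binom{M-1}{j-1}$ and $T_j=\binom{M-1}{j}$ be the numbers of $j$-subsets of $[M]$ that contain and avoid $1$. By Vandermonde's identity,
\begin{equation}\label{eq:vander}
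\sum_{j\ge0}S_j\binom{n-\ell}{a-1-j}=S,\qquad \sum_{j\ge0}T_j\binom{n-\ell}{a-1-j}=T .
\end{equation}
Since $y<1$, we have $u_0=0$. Fix $1\le j\le r$, and let $\cL$ consist of the first $u_j$ sets of $\binom{[M]}{j}$ in the lexicographic order. Theorem~\ref{thm:KK} gives $|\nabla_r\cL|\le u_r=y\binom Mr$.\medskip

\noindent\textbf{Case 1:} $u_j\le S_j$.\smallskip

All members of $\cL$ contain $1$. Deleting $1$ and comparing densities on $[M]\setminus\{1\}$, we get
\[
\frac{u_j}{S_j}\le\frac{|\nabla_r\cL|}{S_r}\le\frac yp .
\]

\noindent\textbf{Case 2:} $u_j>S_j$.\smallskip

Now $\cL$ contains all $j$-sets through $1$. Its other members form a family on $[M]\setminus\{1\}$ of density $v=(u_j-S_j)/T_j>0$. Let $w\ge v$ be the density of the upper shadow of this family among the $r$-subsets of $[M]\setminus\{1\}$. Then $p+(1-p)w\le y$. Hence $y>p$ and $w<1$, and
\[
\frac{w}{1-w}\le\frac{y-p}{1-y}=K\,\frac{r}{M-r}.
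\]
Apply Lemma~\ref{lem:tanner} with $N=M-1$. Since $\frac{M-1-r}{M-1-j}\le\frac{M-r}{M-j}$, it gives
\[
\frac{v}{1-v}\le\frac{j(M-r)}{r(M-j)}\cdot K\,\frac r{M-r}=K\,\frac{S_j}{T_j}.
\]
Solving for $v$, we obtain
\begin{equation}\label{eq:layer}
u_j\le S_j+\frac{KS_jT_j}{T_j+KS_j}.
\end{equation}

If $y\le p$, only Case 1 occurs, and (a) follows from \eqref{eq:sum} and \eqref{eq:vander}. If $y>p$, then \eqref{eq:layer} holds for all $0\le j\le r$, since it is trivial when $u_j\le S_j$. The fraction in \eqref{eq:layer} is the minimum of $\theta^2KS_j+(1-\theta)^2T_j$ over real $\theta$. So \eqref{eq:sum} and \eqref{eq:vander} give
\[
d_x(\cF)\le S+\theta^2KS+(1-\theta)^2T
\]
for every real $\theta$. Taking $\theta=T/(T+KS)$ proves (b).
\end{proof}

\noindent\textbf{Proof of Theorems~\ref{thm:main} and~\ref{thm:odds}.}
It suffices to show that any $2k+1$ elements, say those of $[2k+1]$, include one that satisfies the inequality in question. Both inequalities remain true when the two degrees are decreased. So by Proposition~\ref{prop:shift} we may assume that $\cA$ and $\cB$ are $(2k+1)$-shifted.

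Let $\cG$ and $\cH$ be the upward closures of the traces of $\cA$ and $\cB$ on $[2k+1]$. They are cross-intersecting by Lemma~\ref{lem:trace}(b). Apply Lemma~\ref{lem:one} to their $k$-element members. With $p=\frac{k-1}{2k}$, we obtain an $x\in[2k+1]$ for which
\[
y=d_x^{(k)}(\cG)\Big/\binom{2k}{k-1},\qquad z=d_x^{(k)}(\cH)\Big/\binom{2k}{k-1}
\]
form a $p$-admissible pair. By symmetry, assume $z\le y$. We use Lemma~\ref{lem:lift} with $\ell=2k+1$ and $m=k$. If $y=1$, then $z=0$ and hence $d_x(\cB)=0$, so both inequalities hold. Otherwise \eqref{eq:Lambda} gives
\[
d_x(\cA)\,d_x(\cB)\le\Lambda(y)\Lambda(z)\binom{n-2}{a-2}\binom{n-2}{b-2}\le\binom{n-2}{a-2}\binom{n-2}{b-2}.
\]
This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:odds}, let $a=b=k$ and put $S=\binom{n-2}{k-2}$, $T=\binom{n-2}{k-1}$ and $P=S+T=\binom{n-1}{k-1}$. Note that $S/T=\frac{k-1}{n-k}$. If $y\le p$, both degrees of $x$ are at most $S$, and we are done. If $p<y<1$, put $K=\Lambda(y)-1$. Then $z/p\le1/(1+K)$, so
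\[
d_x(\cA)\le\frac{S(T+KP)}{T+KS}=P-\frac{T^2}{T+KS},\qquad d_x(\cB)\le\frac S{1+K}.
\]
Consequently
\[
\frac{d_x(\cA)}{P-d_x(\cA)}\cdot\frac{d_x(\cB)}{P-d_x(\cB)}\le\frac{S(T+KP)}{T^2}\cdot\frac{S}{T+KP}=\frac{S^2}{T^2},
\]
which is the required inequality.\qed

\section{Estimating the $(k+2)$-th largest degree product}\label{sec:k+2}

On a set of only $k+2$ elements, the traces need not be cross-intersecting. As in \cite[Section 4]{HR}, we discard a few members so that they become cross-intersecting, and then show that the loss is outweighed by a single missing trace of size two.\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:k+2}.}
Put $\ell=k+2$ and $m=\lceil k/2\rceil$, so that $2m+1\le\ell$ and $m\ge50$. Let
\[
S=\binom{n-2}{k-2},\qquad P=\binom{n-1}{k-1},\qquad Q=\binom{n-\ell}{k-2}.
\]
Suppose that every element of $[\ell]$ has degree product greater than $S^2$. By Proposition~\ref{prop:shift} we may assume that $\cA$ and $\cB$ are $\ell$-shifted.

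Call a trace \emph{small} if it has fewer than $m$ elements. Call a trace of one family \emph{good} if it is small and meets every small trace of the other family. Let $\cA'\subset\cA$ and $\cB'\subset\cB$ consist of the members with good traces. We claim that
\begin{equation}\label{eq:loss}
|\cA\setminus\cA'|,\ |\cB\setminus\cB'|\le D:=2^{\ell+m}\binom{n-\ell}{k-m}.
\end{equation}
A trace with at least $m$ elements belongs to at most $\binom{n-\ell}{k-m}$ members. Now let $X$ be a small trace of $\cA$ that is not good, and choose $B\in\cB$ with a small trace $Y$ disjoint from $X$. By Lemma~\ref{lem:trace}(a), a member of $\cA$ with trace $X$ has at most $k-(\ell+1-|Y|)\le|Y|$ elements outside $[\ell]\cup B$. So the number of such members is at most
\[
2^{k-|Y|}\binom{n-\ell}{|Y|}\le2^m\binom{n-\ell}{k-m}.
\]
Here we used that $|Y|\le m-1\le k-m$ and that $2^{-j}\binom{n-\ell}{j}$ increases for $j\le k$. There are at most $2^\ell$ traces, and the same argument applies to $\cB$, so \eqref{eq:loss} follows.

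Let $\rho=(n-2k)/k\ge10$. Then $Q\ge\rho^{m-2}\binom{n-\ell}{k-m}$ and $P/S=\frac{n-1}{k-1}\le2\rho$. As $\ell\le2m+2$,
\[
\frac{2DP}{SQ}\le2^{3m+4}\rho^{3-m}\le16000\cdot(0.8)^m<1 .
\]
Passing from $\cA,\cB$ to $\cA',\cB'$ lowers each degree product by at most $2DP$. Therefore
\begin{equation}\label{eq:large}
d_w(\cA')\,d_w(\cB')>S(S-Q)\qquad\text{for all }w\in[\ell].
\end{equation}

Let $\cG$ and $\cH$ be the upward closures of the good traces of $\cA$ and $\cB$. They are cross-intersecting by definition. Apply Lemma~\ref{lem:one} to their $m$-element members. With $p=\frac{m-1}{\ell-1}$, we get an $x\in[\ell]$ whose normalized degrees $(y,z)$ in these two $m$-uniform families are $p$-admissible. By symmetry, assume $z\le y$, so that $z\le p$. Lemma~\ref{lem:lift} applies to $\cA'$ and $\cB'$. By part (a) of that lemma and \eqref{eq:large} we have $z>0$, and hence $y<1$.\medskip

\noindent\textbf{Case 1:} $d_x^{(2)}(\cH)=0$.\smallskip

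By Lemma~\ref{lem:lift}(a) and Vandermonde's identity,
\[
d_x(\cB')\le\frac zp\sum_{j\ge3}\binom{\ell-2}{j-2}\binom{n-\ell}{k-j}=\Lambda(z)(S-Q).
\]
Also $d_x(\cA')\le\Lambda(y)S$. By \eqref{eq:Lambda}, this contradicts \eqref{eq:large}.\medskip

\noindent\textbf{Case 2:} $d_x^{(2)}(\cH)\ge1$.\smallskip

Lemma~\ref{lem:lift}(a) forces $z=p$, and then admissibility forces $y=p$. So the argument of Case 1 applies with the two families interchanged, and shows that $d_x^{(2)}(\cG)\ge1$. Choose $v,v'\ne x$ with $\{x,v\}\in\cG$ and $\{x,v'\}\in\cH$.

There are $\binom{\ell-2}{m-2}=p\binom{\ell-1}{m-1}$ subsets of $[\ell]$ of size $m$ that contain $\{x,v\}$. Since $y=p$, they are the only $m$-sets of $\cG$ through $x$. A good trace of $\cA$ avoiding $v$, being small, would extend to an $m$-set of $\cG$ that contains $x$ and avoids $v$. So every member of $\cA'$ contains $v$. Likewise every member of $\cB'$ contains $v'$.

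Let $w\in[\ell]\setminus\{v,v'\}$. Then $d_w(\cA')\le S$, and $d_w(\cA')\le S-Q$ unless $\{v,w\}$ is a good trace of $\cA$. The same holds for $\cB'$ and $v'$. By \eqref{eq:large}, $\{v,w\}$ is a good trace of $\cA$ and $\{v',w\}$ is a good trace of $\cB$. Taking two different elements $w$ and using cross-intersection, we see that $v=v'$.

Suppose that a member of one of the families avoids $v$. Since $\ell-1>k$, it also avoids some $w\in[\ell]\setminus\{v\}$. That family is $\ell$-shifted, so it contains the $k$-set $[\ell]\setminus\{v,w\}$. This set is disjoint from any member of the other family with trace $\{v,w\}$, which is impossible. Hence all members of $\cA\cup\cB$ contain $v$. Then every element other than $v$ has degree product at most $S^2$, a contradiction.\qed

\section{Several families and Ore-degrees}\label{sec:many}

We reduce several families to two by a device close to the one in Borg's proof \cite{Borg} of Hilton's theorem. Given pairwise cross-intersecting $k$-uniform families $\cF_1,\dots,\cF_t$, let $\cU$ be their union, and let $\cV\subset\cU$ consist of the sets lying in at least two of them. Then $\cU$ and $\cV$ are cross-intersecting, and every $x$ satisfies
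\begin{equation}\label{eq:UV}
\sum_{i=1}^t d_x(\cF_i)\le d_x(\cU)+(t-1)\,d_x(\cV).
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{thm:many}.}
(a) Let $p=\frac{k-1}{n-1}$. By Theorem~\ref{thm:odds}, for all but at most $2k$ elements the normalized degrees $(u,v)$ in $\cU$ and $\cV$ are $p$-admissible. If $u\le p$, then $u+(t-1)v\le tu\le tp$. If $u>p$, then the convexity of $h$ on $[p,1]$ gives
\[
u+(t-1)v\le u+(t-1)h(u)\le\max\{tp,1\}.
\]
Now multiply by $\binom{n-1}{k-1}$ and use \eqref{eq:UV}.\medskip

(b) By Theorem~\ref{thm:main} we may assume $t\ge3$. As before, it suffices to find one suitable element of $[2k+1]$ when all the families are $(2k+1)$-shifted. Let $\cG_i$ be the upward closure of the traces of $\cF_i$. By Lemma~\ref{lem:trace}(b), the $k$-element layers of $\cG_1,\dots,\cG_t$ are pairwise cross-intersecting. Form $\cU$ and $\cV$ from these layers, and let $p=\frac{k-1}{2k}\ge\frac13$. Lemma~\ref{lem:one} gives an $x\in[2k+1]$ whose normalized degrees $(u,v)$ in $\cU$ and $\cV$ satisfy $v\le h(u)$.

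Put $y_i=d_x^{(k)}(\cG_i)/\binom{2k}{k-1}$, and number the families so that $y_1\ge\dots\ge y_t$. Since $y_1\le u\le1$, inequality \eqref{eq:UV} and the convexity of $h$ give
\begin{equation}\label{eq:ysum}
y_1+\dots+y_t\le\max\{y_1+(t-1)h(y_1),\ 1\}.
\end{equation}
If $y_t=0$, then $d_x(\cF_t)=0$ by Lemma~\ref{lem:lift}(a), and we are done. So assume $y_t>0$, which implies $y_1<1$ by \eqref{eq:ysum}. By Lemma~\ref{lem:lift}, it remains to prove that $\prod_i\Lambda(y_i)\le1$. This is clear if $y_1\le p$, so let $y_1>p$. By \eqref{eq:ysum} there are two cases.\medskip

\noindent\textbf{Case 1:} $y_2+\dots+y_t\le(t-1)h(y_1)$.\smallskip

Here $y_t\le h(y_1)<p$, so $\Lambda(y_1)\Lambda(y_t)=y_t/h(y_1)$. The ratio $\Lambda(y)/y$ is constant on $(0,p]$. On $[p,1)$ it equals $\frac1p\big(\frac{p^2}{y}+\frac{(1-p)^2}{1-y}\big)$, which is increasing. Hence for $1<i<t$,
\[
\Lambda(y_i)\le\frac{y_i}{y_1}\Lambda(y_1)=\frac{p}{y_1}\cdot\frac{y_i}{h(y_1)}\le\frac{y_i}{h(y_1)}.
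\]
So $\prod_i\Lambda(y_i)\le\prod_{i\ge2}\big(y_i/h(y_1)\big)\le1$ by the AM--GM inequality.\medskip

\noindent\textbf{Case 2:} $y_1+\dots+y_t\le1$.\smallskip

For fixed $y$, the value $\Lambda_p(y)$ is non-increasing in $p$. So it suffices to treat $\Lambda_{1/3}$, which equals $3y$ for $y\le\frac13$ and $\frac{1+3y}{3(1-y)}$ for $y\ge\frac13$. We have $y_i\le\frac13$ for $i\ge3$, so the factors with $i\ge4$ may be dropped. If $y_2\le\frac13$, the product of the first three factors is at most
\[
\frac{1+3y_1}{3(1-y_1)}\cdot9\Big(\frac{1-y_1}2\Big)^2=\frac{(1+3y_1)(3-3y_1)}4\le1 .
\]
If $y_2>\frac13$, put $s=y_1+y_2>\frac23$ and $q=y_1y_2>\frac19$. The product is then at most
\[
\frac{(1+3s+9q)(1-s)}{3(1-s+q)}=1-\frac{(3s-2)(3q+s-1)}{3(1-s+q)}\le1 .
\]
This completes the proof.\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:ore}.}
We use the notation of Lemma~\ref{lem:spectral}, and write $P=\binom{n-1}{k-1}$. Choose a member of $\cB$ uniformly, and then choose uniformly a $k$-set disjoint from it. This $k$-set is not in $\cA$, so \eqref{eq:mean} gives
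\[
\sigma(\cA)\le kP\,\EE_\cB[y_x]=kP\Big(\alpha-\frac{c(\cA,\cB)}\beta\Big).
\]
Averaging over all $k$-sets not in $\cA$, as in \cite{BPR}, also gives
\[
\sigma(\cA)\le kP\,\frac{\sum_xy_x(1-y_x)}{n(1-\alpha)}\le kP\alpha .
\]
Together these show that $\sigma(\cA)\le kPY$. In the same way $\sigma(\cB)\le kPZ$. By Lemma~\ref{lem:spectral} and \eqref{eq:product}, $\sigma(\cA)\sigma(\cB)\le k^2P^2p^2=k^2\binom{n-2}{k-2}^2$.\qed

\section{Concluding Remarks}\label{sec:remarks}

For cross-intersecting $\cA,\cB\subset\binom{[n]}{k}$, the maximum number of degree products above $\binom{n-2}{k-2}^2$ lies between $k+1$ and $2k$ for every $n\ge2k+1$. It equals $k+1$ when $k\ge100$ and $n\ge12k$. We have not optimized these two constants.

\begin{que}
Is there a constant $C$ such that $\pi_{k+2}(\cA,\cB)\le\binom{n-2}{k-2}^2$ for all $k\ge3$, all $n\ge2k+C$ and all cross-intersecting $\cA,\cB\subset\binom{[n]}{k}$?
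\end{que}

The case $k=2$ has to be excluded, because there the index $2k+1$ is best possible for every $n$.

\begin{exam}
Let $\cA$ consist of the four edges of a $4$-cycle, and let $\cB$ consist of its two diagonals. These families are cross-intersecting, and $\pi_4(\cA,\cB)=2>1$.
\end{exam}

For $a<b$, Theorem~\ref{thm:main} requires $n\ge2b+1$, while the theorem of Matsumoto and Tokushige also covers $n=2b$.

\begin{que}
Let $2\le a<b$ and $n=2b$. Do all cross-intersecting $\cA\subset\binom{[n]}{a}$ and $\cB\subset\binom{[n]}{b}$ satisfy $\pi_n(\cA,\cB)\le\binom{n-2}{a-2}\binom{n-2}{b-2}$?
\end{que}

In general one cannot go much further.

\begin{exam}
Let $\cA$ consist of all pairs meeting $\{1,2\}$, and let $\cB$ consist of all $b$-sets containing $\{1,2\}$. Then $\pi_n(\cA,\cB)=2\binom{n-3}{b-3}$, which exceeds $\binom{n-2}{b-2}$ whenever $b<n\le2b-3$.
\end{exam}

\end{document}
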